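\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{HOMFLY-PT homology and trapezoidal Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset S^3$ be a knot whose reduced HOMFLY-PT homology is thin. We show that its
Alexander polynomial satisfies the inequalities in Fox's trapezoidal conjecture, together
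with a strictly stronger family of inequalities. When $K$ is also alternating, it satisfies
the Hirasawa--Murasugi conjecture. For an arbitrary knot, we bound the failure of Fox's
inequalities by the dimension of the homology off any one diagonal. The proofs use a Lie
superalgebra generated by $\sltwo$ and a differential. Some alternating knots are not thin,
so Fox's conjecture is not proved in full.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric sequence of dimensions is often unimodal because it lists the weight spaces of a
representation of $\sltwo$. Grigsby, Licata and Wehrli \cite{GLW} explained the trapezoidal
shape of annular Khovanov homology in this way. They also observed that pieces of the
differentials which deform that homology serve as the odd generators of a Lie superalgebra
containing $\sltwo$. In this paper we carry their idea over to the oldest trapezoidality
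problem in knot theory.

\subsection{The conjectures of Fox and Hirasawa--Murasugi}

Normalize the Alexander polynomial of a knot $K$ by $\Delta_K(x)=\Delta_K(x^{-1})$ and
$\Delta_K(1)=1$. If $K$ is alternating of genus $g$, then
\[
\pm\Delta_K(-x)=\sum_{|j|\le g}a_jx^j\qquad\text{with all }a_j>0 .
\]
Fox \cite{Fox} conjectured in 1962 that
\begin{equation}\label{eq:Fox}
a_0\ge a_1\ge a_2\ge\cdots ,
\end{equation}
and that the equalities among $a_0,\dots,a_g$ form an initial segment of this list. Hirasawa
and Murasugi \cite{HM} conjectured that the signature bounds the length of that segment:
\begin{equation}\label{eq:HM}
a_0=a_1=\cdots=a_m\quad\Longrightarrow\quad m\le|\sigma(K)|/2 .
\end{equation}

Fox's conjecture is known for two-bridge knots \cite{Hartley}, for a class of alternating
algebraic knots \cite{Murasugi}, in genus two \cite{OS,Jong}, and for special alternating
links \cite{HMV}. Log-concavity holds for the last class \cite{HMV} and for two-bridge knots
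\cite{Banfield}. Azarpendar, Juh\'asz and K\'alm\'an \cite{AJK} treat certain Murasugi sums.
For recent work, see \cite{Boninger,GY,Saurabh}. The implication \eqref{eq:HM} was proved for
two-bridge knots by Chen \cite{Chen}. These results all restrict the diagram or the genus.
The hypothesis used here is homological.

\subsection{Representation theory and the Alexander polynomial}

Let $\cH(K)$ be the reduced HOMFLY-PT homology of $K$ \cite{KR}. It is a direct sum of
\emph{diagonals} $\cH_\delta(K)$, $\delta\in\Z$ (Section~\ref{sec:top}), and $K$ is called
\emph{thin} if only one of them is nonzero. Two-bridge knots are thin, and so are connected
sums of thin knots \cite{Ras}. For $n\ge0$ write
\[
\ang{n}:=x^{-n}+x^{-n+1}+\cdots+x^{n-1}+x^n .
\]

\begin{theorem}\label{thm:thin}
Let $K$ be a knot with $\cH(K)=\cH_\delta(K)$, and put $s=|\delta|$. Then there are integers
$\mu_n\ge0$ such that
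\begin{equation}\label{eq:main}
(-1)^{s}\Delta_K(-x)=\ang{s}+\sum_{n\ge0}\mu_n\bigl(\ang{n}+\ang{n+1}\bigr).
\end{equation}
In particular, the coefficients $a_j$ of the left-hand side satisfy \eqref{eq:Fox}, and
$a_s>a_{s+1}$. If $K$ is alternating, then $s=|\sigma(K)|/2$, so \eqref{eq:HM} holds.
\end{theorem}

The formula \eqref{eq:main} does not follow from \eqref{eq:Fox}, \eqref{eq:HM},
log-concavity and the inequalities of Ozsv\'ath--Szab\'o \cite{OS} taken together
(Section~\ref{sec:stronger}). To our knowledge it is new even for two-bridge knots.

There is also a version with no hypothesis on $K$. Write $y_+:=\max(y,0)$.

\begin{theorem}\label{thm:all}
Let $K$ be any knot and $\delta$ any integer. Write $(-1)^\delta\Delta_K(-x)=\sum_ja_jx^j$,
and let $r=\dim\cH(K)-\dim\cH_\delta(K)$. Then
\[
\sum_{j\ge0}(a_{j+1}-a_j)_+\le 2r .
\]
\end{theorem}

These theorems fall short of Fox's conjecture in two respects. First, there are alternating
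knots that are not thin, such as $11a_{263}$ (see \cite{DGR,Ras}). Second, we obtain the
inequalities \eqref{eq:Fox}, but we do not prove that the equalities among them form an
initial segment. On the other hand, thinness cannot be replaced by the corresponding property
of Khovanov or knot Floer homology (Section~\ref{sec:pretzel}).

\subsection{The role of the odd generators}

Gorsky, Hogancamp and Mellit \cite{GHM} constructed an action of $\sltwo$ on $\cH(K)$ whose
weights are the exponents of $x$. The raising operator increases weights by $2$, so for thin
knots their theorem gives $a_j\ge a_{j+2}$ for $j\ge0$. It does not compare consecutive
coefficients, which is what \eqref{eq:Fox} requires.

Following the pattern of \cite{GLW}, we therefore enlarge $\sltwo$ by a differential.
Rasmussen's differential $d_1$ \cite{Ras} has weight $1$, and its $\sltwo$ orbit is the odd
part of a Lie superalgebra $\fg$. The odd part in \cite{GLW} is the adjoint representation;
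here it is the defining one. For a thin knot, $\cH(K)$ is almost free over the exterior algebra
of the odd part, and this ties the even weights to the odd ones.

The operators involved are not ours. The compatibility of Rasmussen's differentials with
$\sltwo$, and the new differentials it produces, are studied by Chandler and Gorsky \cite{CG}.
They use them to organize $\cH(K)$ into symmetric blocks. The picture of thin homology as one
zigzag plus some squares goes back to Dunfield, Gukov and Rasmussen \cite{DGR}. What we add is
the consequence for the Alexander polynomial.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:rep} defines $\fg$ and studies the characters of its representations.
\item Section~\ref{sec:top} states the results on $\cH(K)$ that we use.
\item Section~\ref{sec:action} makes $\cH(K)$ a representation of $\fg$ and proves
Theorems~\ref{thm:thin} and~\ref{thm:all}.
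\item Section~\ref{sec:ex} gives examples and a question.
\end{itemize}

\section{Representation theoretic preliminaries}\label{sec:rep}

\subsection{$\sltwo$ and its characters}

All vector spaces are complex and finite-dimensional. Let $e,f,h$ be the standard basis of
$\sltwo$. For a representation $Y$, let $Y[j]$ be the $j$--eigenspace of $h$, and put
$\ch Y=\sum_j\dim Y[j]\,x^j$. The irreducible representation $V_{(n)}$ of highest weight $n$
has character $x^n+x^{n-2}+\cdots+x^{-n}$. Multiplying out gives
\begin{equation}\label{eq:CG}
(x+2+x^{-1})\,\ch V_{(n)}=\ang{n}+\ang{n+1}.
\end{equation}
We use two standard facts. The map $e\colon Y[j]\to Y[j+2]$ is injective for $j\le-1$. The
Weyl element $w=\exp(e)\exp(-f)\exp(e)$ maps $Y[j]$ isomorphically onto $Y[-j]$.

\subsection{The Lie superalgebra $\fg$}

Let $\fg$ have even part $\sltwo$ and odd part $V_{(1)}$, with zero bracket on the odd part.
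Thus $\fg$ has basis $\{e,f,h,v_+,v_-\}$, and the relations involving $v_\pm$ are
\begin{itemize}
\item $[h,v_\pm]=\pm v_\pm$;
\item $[e,v_+]=0$ and $[e,v_-]=v_+$;
\item $[f,v_+]=v_-$ and $[f,v_-]=0$;
\item $v_+^2=v_-^2=v_+v_-+v_-v_+=0$.
\end{itemize}
A \emph{graded} representation of $\fg$ is a representation with a $\Z$--grading $i$ that is
preserved by $\sltwo$ and lowered by $1$ by $v_\pm$. We write $H(Y,v_\pm)$ for the homology of
$Y$ with respect to $v_\pm$. It is graded by weight.

\begin{lemma}\label{lem:extend}
Let $Y$ be a representation of $\sltwo$, and let $d\in\End(Y)$ satisfy $[h,d]=d$, $[e,d]=0$
and $d^2=0$. Then $v_+\mapsto d$ and $v_-\mapsto d':=[f,d]$ extend the action to $\fg$.
\end{lemma}

\begin{proof}
In the finite-dimensional representation $\End(Y)$, the element $d$ is zero or a highest
weight vector of weight $1$. Hence $[h,d']=-d'$, $[e,d']=d$ and $[f,d']=0$. Applying
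$[f,\cdot]$ to $d^2=0$ gives $dd'+d'd=0$. Applying it again gives $2(d')^2=0$.
\end{proof}

\subsection{Characters of representations of $\fg$}

\begin{proposition}\label{prop:char}
Let $Y$ be a graded representation of $\fg$. Suppose that $H(Y,v_+)$ is one-dimensional and
lies in weight $\lambda$. Then $M:=\im(v_+v_-)$ is an $\sltwo$--subrepresentation of $Y$, and
\[
\ch Y=\ang{|\lambda|}+(x+2+x^{-1})\,\ch M .
\]
\end{proposition}

\begin{proof}
We have $[e,v_+v_-]=v_+^2=0$ and $[f,v_+v_-]=v_-^2=0$, so $M$ is a subrepresentation.
Conjugation by $w$ carries $v_+$ to $\pm v_-$. Therefore $H(Y,v_-)$ is one-dimensional and
lies in weight $-\lambda$.

Give a vector of weight $j$ and degree $i$ the bidegree
$\bigl(\frac{j-i}2,\frac{-j-i}2\bigr)$. Then $v_+$ has bidegree $(1,0)$ and $v_-$ has bidegree
$(0,1)$. After separating the two parities of $i+j$, we may regard $Y$ as a sum of two bounded
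double complexes. Every bounded double complex of vector spaces is a direct sum of squares and
zigzags \cite{KQ,Stelzig}. We describe the contribution of each kind of summand.

A \emph{square} has a homogeneous basis $y,\ v_+y,\ v_-y,\ v_+v_-y$. It is acyclic for both
differentials. If $y$ has weight $j$, the square has character $(x+2+x^{-1})x^j$, and it
contributes $x^j$ to $\ch M$.

A \emph{zigzag} has a homogeneous basis $y_0,\dots,y_\ell$, with $\ell\ge0$, in which
consecutive vectors are joined by an arrow. The arrows alternate between $v_+$ and $v_-$, they
alternate in direction, and there are no others. Thus $v_+v_-$ vanishes on a zigzag, and the
weights of $y_0,\dots,y_\ell$ are consecutive integers in monotone order. The homology of
$v_\pm$ is spanned by the basis vectors that meet no $v_\pm$--arrow. Only $y_0$ and $y_\ell$
can have this property, and the two homologies together have dimension $2$.

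Since $\dim H(Y,v_+)+\dim H(Y,v_-)=2$, the decomposition of $Y$ contains exactly one zigzag.
Its ends carry the two homology classes, so they have weights $\lambda$ and $-\lambda$. The
character of the zigzag is therefore $\ang{|\lambda|}$. The squares account for all of $M$,
and contribute $(x+2+x^{-1})\ch M$.
\end{proof}

When the homology is larger, we use the following estimate instead.

\begin{proposition}\label{prop:defect}
Let $Y$ be a representation of $\fg$, and put $y_j=\dim Y[j]$ and $\gamma=\dim H(Y,v_+)$. Then
\[
\sum_{j\le-1}(y_j-y_{j+1})_+\le(\gamma-1)_+ .
\]
\end{proposition}

\begin{proof}
Let $b_j$ and $z_j$ be the dimensions of the weight $j$ parts of $\im v_+$ and $\ker v_+$, and
put $\gamma_j=z_j-b_j$. Then $y_j=z_j+b_{j+1}$, so
\[
y_{j+1}-y_j=(b_{j+2}-b_j)+\gamma_{j+1}-\gamma_j=(z_{j+2}-z_j)+\gamma_{j+1}-\gamma_{j+2}.
\]
Since $e$ commutes with $v_+$, it preserves $\im v_+$ and $\ker v_+$. For $j\le-1$ it is
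injective on $Y[j]$, which gives $b_{j+2}\ge b_j$ and $z_{j+2}\ge z_j$. Hence
\[
(y_j-y_{j+1})_+\le\min(\gamma_j,\gamma_{j+2})\qquad(j\le-1).
\]
If $\gamma=0$ we are done. Otherwise the minimum is $0$ at the largest $j$ with
$\gamma_j\ne0$, and is at most $\gamma_j$ at every other $j$. So the sum of the minima is at
most $\gamma-1$.
\end{proof}

\section{Topological preliminaries}\label{sec:top}

\subsection{Gradings}

For a knot $K$, the space $\cH(K)$ is finite-dimensional and triply graded. We use the gradings
$(a,q,t)$ of \cite{DGR}. In them, the positive trefoil has generators in degrees $(2,-2,0)$,
$(2,2,2)$ and $(4,0,3)$. For every knot, $a$ and $q$ are even. The Euler characteristic with
respect to $t$ is the HOMFLY-PT polynomial, and forgetting the $a$--grading specializes it to
$\Delta_K$.

\begin{definition}
Put
\[
i:=a/2,\qquad j:=q/2,\qquad \delta:=t-a-q/2 .
\]
The \emph{diagonal} $\cH_\delta(K)$ is the summand of $\cH(K)$ with the given value of
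$\delta$. We write $\cH_\delta(K)[j]$ for its part with the given value of $j$.
\end{definition}

Since $t\equiv\delta+j\pmod2$, we have
\begin{equation}\label{eq:Euler}
\Delta_K(-x)=\sum_{\delta,j}(-1)^\delta\dim\cH_\delta(K)[j]\;x^j .
\end{equation}

\subsection{Operators on HOMFLY-PT homology}

We need the following published results, stated in the gradings above.

\begin{enumerate}
\item[(A)] (Gorsky--Hogancamp--Mellit \cite{GHM}.) There is an operator $F_2$ on $\cH(K)$ of
degree $(a,q,t)=(0,4,2)$. For each $j\ge0$, the power $F_2^{\,j}$ is an isomorphism from
$q$--degree $-2j$ to $q$--degree $2j$. It is the raising operator $e$ of an action of $\sltwo$
that preserves $i$ and $\delta$, and in which $h$ acts by $j$.

\item[(B)] (Rasmussen \cite{Ras}.) For each $N\ge1$ there is a spectral sequence with first
page $\cH(K)$ that converges to the reduced $\mathfrak{sl}_N$ homology of $K$. Its $k$th
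differential $d_N^{(k)}$ has degree $(a,q,t)=(-2k,2Nk,-1)$. The gradings of the limit are
$Na+q$ and $t$. For $N=1$ the limit is one-dimensional and lies in $a+q=t=0$.

\item[(C)] (See \cite{GHM} and \cite{CG}.) The first differential $d_N:=d_N^{(1)}$ commutes
with $F_2$.
\end{enumerate}

In terms of $(i,j,\delta)$, the differential $d_1^{(k)}$ has degree $(-k,k,k-1)$. So $d_1$
preserves each diagonal, and every later differential moves between two different diagonals.
The class that survives for $N=1$ has $\delta=-a-q/2=q/2$. That is, its weight equals its
diagonal degree.

\section{$\cH(K)$ as a representation of $\fg$}\label{sec:action}

\begin{proposition}\label{prop:action}
Let $K$ be a knot and $\delta\in\Z$, and put $r=\dim\cH(K)-\dim\cH_\delta(K)$.
\begin{enumerate}
\item The diagonal $\cH_\delta(K)$ is a graded representation of $\fg$, with $v_+$ acting by
$d_1$.
\item We have $\dim H(\cH_\delta(K),v_+)\le r+1$.
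\item If $r=0$, then $H(\cH_\delta(K),v_+)$ is one-dimensional and lies in weight $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $d_1$ squares to zero, has weight $1$, and commutes with $e$ by (C).
Lemma~\ref{lem:extend} now gives the action of $\fg$. Since $f$ preserves $i$ and $\delta$,
the operator $[f,d_1]$ lowers $i$ by $1$ and preserves $\delta$. This proves (1).

The space $H(\cH_\delta(K),v_+)$ is the $\delta$--diagonal of the second page of the spectral
sequence in (B) for $N=1$. Consider any later differential. By its degree, whatever dimension
it removes from this diagonal is matched by an equal dimension removed from the other
diagonals. Those have total dimension at most $r$, and the last page has dimension $1$. This
proves (2).

If $r=0$, all later differentials vanish, so the second page is the last one. Its generator
has weight $\delta$, as noted in Section~\ref{sec:top}. This proves (3).
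\end{proof}

\subsection{Thin knots}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By \eqref{eq:Euler}, we have $(-1)^s\Delta_K(-x)=\ch\cH_\delta(K)$.
Propositions~\ref{prop:action} and~\ref{prop:char} give
\[
\ch\cH_\delta(K)=\ang{s}+(x+2+x^{-1})\,\ch M
\]
for a representation $M$ of $\sltwo$. Let $\mu_n$ be the multiplicity of $V_{(n)}$ in $M$.
Then \eqref{eq:main} follows from \eqref{eq:CG}.

For $j\ge0$, the difference $a_j-a_{j+1}$ is the coefficient of $\ang{j}$ in \eqref{eq:main}.
With $\mu_{-1}:=0$, this says
\begin{equation}\label{eq:diff}
a_j-a_{j+1}=\mu_j+\mu_{j-1}+\begin{cases}1&\text{if }j=s,\\0&\text{otherwise.}\end{cases}
\end{equation}
This proves \eqref{eq:Fox} and $a_s>a_{s+1}$.

Now suppose that $K$ is alternating. By (B) with $N=2$, the reduced Khovanov homology of $K$ is
a subquotient of $\cH(K)$, with quantum grading $q'=2a+q$. It is therefore supported on the
line $t-q'/2=\delta$. By Lee's theorem \cite{Lee}, it is nonzero and supported on a line
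$t-q'/2=\pm\sigma(K)/2$. Hence $s=|\sigma(K)|/2$, and $a_s>a_{s+1}$ gives \eqref{eq:HM}.
\end{proof}

\begin{remark}
Dunfield, Gukov and Rasmussen \cite{DGR} predict that the homology of $d_1$ is one-dimensional
for every knot. Whenever it is, Proposition~\ref{prop:char} applies to all of $\cH(K)$. The
dimensions of the $q$--graded pieces of $\cH(K)$ are then unimodal in consecutive values
of~$j$.
\end{remark}

\subsection{Arbitrary knots}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $y_j=\dim\cH_\delta(K)[j]$ and $c_j=a_j-y_j$. By \eqref{eq:Euler}, $c_j$ is a signed sum
of dimensions of weight $j$ spaces on the other diagonals. Hence $\sum_j|c_j|\le r$, and
\[
\sum_{j\le-1}(c_j-c_{j+1})_+\le\sum_{j\le-1}\bigl((c_j)_++(-c_{j+1})_+\bigr)
\le\sum_{j\le0}|c_j|\le r .
\]
Propositions~\ref{prop:defect} and~\ref{prop:action}(2) give
$\sum_{j\le-1}(y_j-y_{j+1})_+\le r$. Adding the two estimates, we get
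$\sum_{j\le-1}(a_j-a_{j+1})_+\le2r$. The theorem follows because $a_j=a_{-j}$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Torsion coefficients}\label{sec:stronger}

The torsion coefficients $t_j(K)$ are defined by
\[
\Delta_K(x)=1+(x-2+x^{-1})\sum_{j\in\Z}t_j(K)\,x^j .
\]
Let $T$ be the $(2,2s+1)$ torus knot, and put
\[
m_j:=(-1)^{s+j+1}\bigl(t_j(K)-t_j(T)\bigr).
\]
Ozsv\'ath and Szab\'o \cite{OS} proved that $m_j\ge0$ when $K$ is alternating and
$s=|\sigma(K)|/2$. For thin knots these numbers are also monotone in steps of two.

\begin{corollary}\label{cor:torsion}
If $K$ is thin and $s$ is as in Theorem~\ref{thm:thin}, then $m_j\ge m_{j+2}$ for all $j\ge0$.
\end{corollary}

\begin{proof}
We have $(-1)^s\Delta_T(-x)=\ang{s}$. The definitions therefore give
\[
(-1)^s\Delta_K(-x)-\ang{s}=(x+2+x^{-1})\sum_jm_jx^j .
\]
So $m_j=\dim M[j]$, with $M$ as in the proof of Theorem~\ref{thm:thin}, and
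$m_j-m_{j+2}=\mu_j\ge0$.
\end{proof}

To see that this is a new constraint, take $s=1$ and the coefficient sequence
\[
3,\ 9,\ 11,\ 13,\ 15,\ 13,\ 11,\ 9,\ 3 .
\]
It is log-concave and increases strictly to the center, so it satisfies \eqref{eq:Fox} and
\eqref{eq:HM}. It has $(m_0,m_1,m_2,m_3)=(5,2,3,3)$, so it satisfies the inequalities of
\cite{OS}. But $m_1<m_3$, so it does not come from a thin knot with $s=1$.

\subsection{Quasi-alternating pretzel knots}\label{sec:pretzel}

Let $3\le b\le c$ be odd integers, let $2k>b$, and let $K$ be the pretzel knot $P(b,c,-2k)$.
This knot is quasi-alternating \cite{Greene}. Its Khovanov homology and its knot Floer homology
(over $\Z/2\Z$) are therefore thin \cite{MO}.

\begin{proposition}
For every $\delta$, we have $\dim\cH(K)-\dim\cH_\delta(K)\ge(b-1)/2$.
\end{proposition}

\begin{proof}
Let $\nabla_n$ be the Conway polynomial of the positive $(2,n)$ torus link. Up to taking the
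mirror image, all crossings of $K$ are positive, and the strands of the even column are
antiparallel. Applying the skein relation $k$ times in that column gives
\[
\nabla_K=\nabla_b\nabla_c+kz\,\nabla_{b+c}.
\]
Put $[n]=(x^{n/2}-x^{-n/2})/(x^{1/2}-x^{-1/2})$. The substitution $z=\sqrt{-1}\,[2]$ turns
$\nabla_K$ into $\Delta_K(-x)$ and $\nabla_n$ into $\sqrt{-1}^{\,n-1}[n]$. With $g=(b+c)/2$,
the Clebsch--Gordan rule gives
\[
(-1)^g\Delta_K(-x)=k[2][b+c]-[b][c]
=k\ang{g}+(k-1)\ang{g-1}-\ang{g-2}-\cdots-\ang{g-b}.
\]
The sum in Theorem~\ref{thm:all} is the sum of the absolute values of the negative coefficients
in the basis $\{\ang{n}\}$. It equals $b-1$ if $\delta\equiv g\pmod2$, and $2k-1\ge b$
otherwise. The claim follows from Theorem~\ref{thm:all}.
\end{proof}

For instance, $P(3,3,-4)$ has coefficient sequence $2,3,2,1,2,3,2$. So thinness of Khovanov
and knot Floer homology does not imply \eqref{eq:Fox}, while thinness of HOMFLY-PT homology
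does.

The formula \eqref{eq:main} makes sense for every alternating knot, thin or not. By
\eqref{eq:diff}, a positive answer to the following question would prove \eqref{eq:Fox} and
\eqref{eq:HM} in general.

\begin{question}
Does \eqref{eq:main} hold for every alternating knot $K$, with $s=|\sigma(K)|/2$ and all
$\mu_n\ge0$?
\end{question}

\end{document}
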